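# On the powerset of well partial orderings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finitary powerset of a well partial ordering (wpo) $A$ is the set of its finite subsets ordered by domination. We give an exact formula for its maximal order type, valid for every $A$. We deduce that, for infinite $A$, this ordinal is smaller than $\mathbf h(A)^{\mathbf w(A)+\omega}$, where $\mathbf h$ and $\mathbf w$ are the height and the width. We then compute the width and the maximal order type of every wpo built from arbitrary ordinals with sums, cartesian products, words, multisets and finitary powersets.

## 1 Introduction

A finite poset of height $h$ and width $w$ has at least $2^w$ downward closed subsets. By Dilworth's theorem, it has at most $(h+1)^w$. Their number is therefore governed by the width rather than by the cardinal.

For a wpo $A$, the cardinal, height and width are replaced by three ordinals: the maximal order type $\mathbf o(A)$ [dJP77], the height $\mathbf h(A)$ and the width $\mathbf w(A)$ [KT90]. The lattice of downward closed sets is replaced by the finitary powerset $\mathsf P(A)$, which is again a wpo.

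These invariants yield complexity bounds for algorithms whose termination relies on a wpo, so one wants to compute them from the way the wpo is built. Džamonja, Schmitz and Schnoebelen [DSS20] survey this programme. Abraham [Abr87] computed the width of the product of two ordinals. Vialard [Via22] did so for any finite number of ordinals, and asked for the width of the powerset of known wpos.

The best general results on the powerset are due to Abriola et al. [AHL+23]. They prove that $1+\mathbf o(A)\le\mathbf o(\mathsf P(A))\le 2^{\mathbf o(A)}$, that $\mathbf w(\mathsf P(A))\ge2^{\mathbf w(A)}$ when $\mathbf w(A)$ is infinite, and that the invariants of $\mathsf P(A)$ are not functions of those of $A$. They obtain exact values for a family generated from multiplicatively indecomposable ordinals. They also report that attempts to pin down $\mathbf o(\mathsf P(A))$ with the help of the width were inconclusive. The maximal order types of the finitary and full powersets of $\mathbb N^m$ were computed by Altman and Weiermann [AW19].

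This article proves three results.

* **A formula for every wpo.** We attach an ordinal weight to each ideal of $A$, and read the whole Cantor normal form of $\mathbf o(\mathsf P(A))$ from these weights (Theorem 4.2).
* **A transfinite version of the bound $(h+1)^w$.** Every infinite wpo satisfies $\mathbf o(\mathsf P(A))<\mathbf h(A)^{\mathbf w(A)+\omega}$ (Theorem 5.1). So the width does govern the powerset.
* **A calculus for the width.** Both $\mathbf w$ and $\mathbf o$ can be computed for every wpo built from ordinals and finite posets by disjoint and lexicographic sums, cartesian products, words, multisets and finitary powersets, nested in any way (Theorem 8.1). For the powerset of a product of infinite ordinals we obtain closed formulas (Theorem 8.3), which answers Vialard's question for the wpos of her article.

### 1.1 Outline of the article

Section 2 fixes notation and recalls the results we use. Section 3 introduces ranks and weights.

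Section 4 computes the maximal order type of an arbitrary powerset, and Section 5 bounds it in terms of height and width.

The next two sections turn to the width. Section 6 measures homogeneous wpos, which we call cells. Section 7 measures wpos made of finitely many cells, and shows that their powersets are again of this kind. Section 8 draws the consequences.

## 2 Preliminaries

### 2.1 Ordinals and ordinal invariants

Every ordinal $\alpha>0$ is a finite nonincreasing sum of powers of $\omega$. We call them the *terms* of $\alpha$ and count them with repetition. We write $\ell(\alpha)$ for the last term and $\deg\alpha$ for the exponent of the first, with $\deg0=0$. The natural sum and product are $\oplus$ and $\otimes$. If $\theta$ is a power of $\omega$, a *multiple* of $\theta$ is an ordinal whose terms are all at least $\theta$. For such a multiple $\alpha$,

$$\gamma<\alpha\ \text{ and }\ \delta<\theta\quad\Longrightarrow\quad\gamma\oplus\delta<\alpha.\tag{1}$$

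The ordinals $\mathbf o(A)$, $\mathbf h(A)$ and $\mathbf w(A)$ are the ranks of the trees of bad sequences, strictly decreasing sequences and antichains of $A$. Writing $A_{*x}=\{y\in A: y*x\}$, we have the residual equations

$$\mathbf o(A)=\sup_{x\in A}\big(\mathbf o(A_{\not\ge x})+1\big),\qquad\mathbf w(A)=\sup_{x\in A}\big(\mathbf w(A_{\perp x})+1\big).$$

We say that $A$ *reflects into* $B$ if some map $f:A\to B$ satisfies $f(x)\le f(y)\Rightarrow x\le y$. Substructures and augmentations of $B$ reflect into $B$. The following facts are standard [DSS20].

* We have $\mathbf w\le\mathbf o$, and both invariants are monotone under reflection.
* Both turn disjoint sums $\sqcup$ into $\oplus$. Hence both are *subadditive*: the value on a union $X\cup Y$ is at most the natural sum of the values on $X$ and $Y$.
* The invariants $\mathbf o$ and $\mathbf h$ turn lexicographic sums $+$ into ordinal sums, and $\mathbf o(A\times B)=\mathbf o(A)\otimes\mathbf o(B)$.

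### 2.2 Ideals and powersets

A *downset* is a downward closed subset and an *upset* is an upward closed one. The downsets of a wpo are well-founded under inclusion.

An *ideal* is a nonempty directed downset. It is *principal* if it has a maximum, and *unbounded in $X$* if it has no upper bound in $X$. Every downset is a finite union of ideals. An ideal contained in a finite union of downsets is contained in one of them.

A *tail* of a directed set $I$ is a set $I_{\ge x}$ with $x\in I$. If $Y$ is a convex subset of $X$, we identify the ideals of $Y$ with the ideals of $X$ that have a tail in $Y$.

We define $\mathsf P(A)$ as the set of downsets ${\downarrow}F$ with $F\subseteq A$ finite, ordered by inclusion. This is the set of finite subsets under domination, modulo equivalence. The letter $F$ always denotes a finite set.

If $A$ reflects into $B$, then $\mathsf P(A)$ reflects into $\mathsf P(B)$. Moreover $\mathsf P(A\sqcup B)\cong\mathsf P(A)\times\mathsf P(B)$. The ideals of $\mathsf P(A)$ are the sets $\mathsf P(D)$ with $D$ a downset of $A$. The tail of $\mathsf P(D)$ at ${\downarrow}F$ is isomorphic to $\mathsf P(D\setminus{\downarrow}F)$.

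### 2.3 State of the art

Our lower bounds on widths use Vialard's quasi-incomparable families, in the following form.

**Lemma 2.1** ([Via22]). *Let $A_1,\dots,A_m\subseteq A$. Suppose that for every $i$ and every finite $Y\subseteq A_1\cup\dots\cup A_{i-1}$, the elements of $A_i$ incomparable to all of $Y$ form a set of width at least $\alpha_i$. Then $\mathbf w(A)\ge\alpha_m+\dots+\alpha_1$.*

Indeed, if $B\subseteq A$ and $\mathbf w(A_{\perp Y})\ge\beta$ for all finite $Y\subseteq B$, then $\mathbf w(A)\ge\beta+\mathbf w(B)$ by induction on $\mathbf w(B)$. The lemma follows by induction on $m$.

**Theorem 2.2** ([Abr87] for $k=2$, [Via22]). *Let $k\ge2$, let $a_1,\dots,a_k>0$ and put $r=a_1\oplus\dots\oplus a_k$. The width of $\omega^{a_1}\times\dots\times\omega^{a_k}$ is $\omega^r$ if at least two of the $a_i$ are infinite. Otherwise it is $\omega^{r-1}$, where $r-1$ is the predecessor of $r$.*

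**Lemma 2.3** ([DSS20], [Via22]). *If $\mathbf w(A\setminus{\downarrow}F)=\mathbf w(A)$ for all $F\subseteq A$, then $\mathbf w(A\times B)\ge\mathbf w(A)\cdot\mathbf o(B)$.*

**Theorem 2.4** ([AHL+23]). *We have $\mathbf o(\mathsf P(A))\le2^{\mathbf o(A)}$. If $\mathbf w(A)$ is infinite, then $\mathbf w(\mathsf P(A))\ge2^{\mathbf w(A)}$.*

Let $A^*$ and $\mathsf M(A)$ be the finite words and the finite multisets over $A$, both ordered by embedding.

**Theorem 2.5** ([Sch79], [DSS20] for words; [Wei09], [Via23] for multisets). *If $A$ has at least two elements, then $\mathbf w(A^*)=\mathbf o(A^*)$. If $A$ is infinite, then $\mathbf w(\mathsf M(A))=\mathbf o(\mathsf M(A))$. In both cases the common value is $\omega^r$, where $r$ is infinite and is given by an explicit formula in $\mathbf o(A)$.*

### 2.4 Reading the maximal order type on ideals

The ideals of a wpo form a compact scattered space, and the link between their ranks and the maximal order type is classical (compare [PZ85]). We prove the statements we need.

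**Lemma 2.6** (Compactness). *Choose $z_I\in I$ for every ideal $I$ of a wpo. There is a finite set $\mathcal K$ of ideals such that every ideal $J$ satisfies $z_I\in J\subseteq I$ for some $I\in\mathcal K$.*

*Proof.* We treat the ideals contained in a downset $L$, by induction on $L$. If $L$ is not an ideal, it is a finite union of smaller downsets. If $L$ is an ideal, add $L$ to the finite set obtained for $L_{\not\ge z_L}$. ∎

For an ideal $I$ of a wpo $Z$, let $r(I)$ be the least value of $\deg\mathbf o(C)$ over the tails $C$ of $I$.

**Lemma 2.7.** *Let $Z$ be a nonempty wpo.*

1. *The values of $r$ are exactly the ordinals $\gamma\le\deg\mathbf o(Z)$.*
2. *Every ideal $I$ has an element $z$ such that $r(J)<r(I)$ for all ideals $J$ with $z\in J\subsetneq I$.*
3. *Call $I$ critical if no ideal $J\supseteq I$ has $r(J)>r(I)$. There are finitely many critical ideals, and $\mathbf o(Z)=\bigoplus_{I\text{ critical}}\omega^{r(I)}$.*

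*Proof.* Suppose that $Y\subseteq Z$ and $\mathbf o(Y)\ge\omega^\gamma$. Let $L$ be a minimal downset with $\mathbf o(L\cap Y)\ge\omega^\gamma$. The residual equation gives $\mathbf o(L\cap Y)=\omega^\gamma$. By subadditivity, $L$ is an ideal and each of its tails meets $Y$ in a set of maximal order type $\omega^\gamma$. Taking $Y=Z$ proves (1).

For (2), fix a tail $C$ of $I$ with $\deg\mathbf o(C)=r(I)$. If (2) fails, there are ideals $J_1,J_2,\ldots\subsetneq I$ that meet $C$ and satisfy $r(J_j)\ge r(I)$, none of them contained in an earlier one. Choose a tail $C_j\subseteq C$ of $J_j$ that avoids the earlier ideals. Then $C_1+\dots+C_m$ reflects into $C$. So $\mathbf o(C)\ge\omega^{r(I)}\cdot m$ for all $m$, which is absurd.

For (3), Lemma 2.6 and (2) show that there are finitely many critical ideals, and that every ideal lies in a critical one whose value of $r$ is at least as large. List the critical ideals as $I_1,\dots,I_m$ by nonincreasing value of $r$, putting smaller ideals first in case of a tie. No $I_j$ is contained in an earlier one, so $Y_j=I_j\setminus(I_1\cup\dots\cup I_{j-1})$ contains a tail of $I_j$. Since $Y_1+\dots+Y_m$ is an augmentation of $Z$, we obtain the lower bound.

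For the upper bound it suffices to show $\mathbf o(Y_j)\le\omega^{r(I_j)}$. Otherwise the first paragraph gives an ideal $L\subsetneq I_j$ that meets $Y_j$ and has $r(L)\ge r(I_j)$. It lies in no $I_i$ with $i<j$. Hence $L$ is critical and $r(L)=r(I_j)$. But then $L$ is listed before $I_j$, a contradiction. ∎

## 3 How to measure a powerset locally

### 3.1 Ranks

**Definition 3.1.** The *exponent* and the *rank* of a wpo $X$ are

$$\mathbf p(X)=\deg\mathbf o(\mathsf P(X)),\qquad\rho(X)=\min_{F\subseteq X}\mathbf p(X\setminus{\downarrow}F).$$

The exponent is monotone under reflection and turns $\sqcup$ into $\oplus$, so it is subadditive. It vanishes exactly on finite posets. We have $\mathbf p(X)\ge\deg\mathbf o(X)$, with equality for chains.

The rank is unchanged when a set ${\downarrow}F$ is removed. An upset $U$ of $X$ satisfies $\rho(U)\le\rho(X)$.

**Lemma 3.2.** *Let $X$ be a wpo.*

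1. *The ranks of the downsets of $X$ are exactly the ordinals $\gamma\le\mathbf p(X)$.*
2. *There is $F\subseteq X$ such that $\rho(E)<\rho(X)$ for every downset $E$ with $F\subseteq E\subsetneq X$.*
3. *For all $\gamma<\rho(X)$ and $F\subseteq X$, there is a downset $E$ of rank $\gamma$ with $F\subseteq E\subsetneq X$.*

*Proof.* We have $\rho(D)=r(\mathsf P(D))$, so (1) and (2) are Lemma 2.7 for $Z=\mathsf P(X)$. For (3), apply (1) to $X\setminus{\downarrow}F$ and add ${\downarrow}F$ back. ∎

Thus $\rho$ is the Cantor–Bendixson rank in the space of downsets. See [BBK22] for related ranks in hyperspaces.

### 3.2 Weights

**Definition 3.3.** The *weight* $\varphi(I)$ of an ideal $I$ is the least exponent of a tail of $I$.

The weight is $0$ exactly when $I$ is principal. It does not depend on the convex subset in which $I$ is viewed.

**Lemma 3.4.** *If $I$ is not principal, then every sufficiently small tail $C$ of $I$ is* tight*, meaning that $\mathbf p(C)=\rho(C)=\varphi(I)$ and that $\mathbf p(E)<\varphi(I)$ for every proper downset $E$ of $C$.*

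*Proof.* Take a tail $C_0$ with $\mathbf p(C_0)=\varphi(I)$. Every set $C_0\setminus{\downarrow}F$ contains a tail, so $\rho(C_0)=\varphi(I)$. The same holds for smaller tails. Take $F$ from Lemma 3.2(2) for $C_0$, and let $C$ be a tail inside $C_0\setminus{\downarrow}F$. A proper downset $E$ of $C$ is an upset of $(C_0\setminus C)\cup E$, so $\rho(E)<\varphi(I)$. We conclude by Lemma 3.2(1). ∎

### 3.3 An upper bound

Let $U$ be a finite set with a partial order $\sqsubseteq$, and let $(\varphi_i)_{i\in U}$ be nonzero ordinals. A term of $\varphi_i$ is *hidden by $j$* if $i\sqsubseteq j$ and the term is smaller than $\ell(\varphi_j)$. We write $T(U)$ for the natural sum of all the terms of the $\varphi_i$ that are hidden by no $j\in U$.

**Lemma 3.5.** *Let $Y=\bigcup_{i\in U}C_i$ be a wpo such that $i\sqsubseteq j$ implies $C_i\subseteq{\downarrow}C_j$. Suppose that every proper downset of $C_i$ has rank less than $\varphi_i$. Then $\mathbf p(Y)\le T(U)$, and $\mathbf p(E)<T(U)$ for every proper downset $E$ of $Y$.*

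*Proof.* We first claim that if $V'\subsetneq V$ are downsets of $U$, and $\gamma_j<\varphi_j$ for all $j\in V\setminus V'$, then

$$T(V')\oplus\bigoplus_{j\in V\setminus V'}\gamma_j<T(V).\tag{2}$$

By removing maximal elements one at a time, we may assume that $V=V'\cup\{j\}$. All terms of $\varphi_j$ count in $T(V)$. The terms that count in $T(V')$ but not in $T(V)$ are smaller than $\ell(\varphi_j)$. So (2) follows from (1).

For a downset $E$ of $Y$, let $V_E=\{i:C_i\subseteq E\}$, which is a downset of $U$. Put

$$R(E)=T(V_E)\oplus\bigoplus_{i\notin V_E}\rho(E\cap C_i).$$

Given a downset $D$, let $F$ be the union of the finite sets that Lemma 3.2(2) provides for the wpos $D\cap C_i$. If $F\subseteq E\subsetneq D$, then $R(E)<R(D)$. Indeed, no $\rho(E\cap C_i)$ exceeds $\rho(D\cap C_i)$. If $V_E=V_D$, one of the summands decreases strictly, and otherwise (2) applies.

By Lemma 3.2(3) and induction on $D$, we get $\rho(D)\le R(D)$. Finally $R(Y)=T(U)$, and $R(E)<T(U)$ for $E\ne Y$ by (2). We conclude by Lemma 3.2(1). ∎

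## 4 Maximal order type of the powerset

We now apply the same rule to all the unbounded ideals of a wpo $X$, ordered by inclusion. Let $I$ be unbounded in $X$. A term of $\varphi(I)$ is *hidden* by an ideal $J\supseteq I$ if it is smaller than $\ell(\varphi(J))$. If no ideal hides it, it is a *visible term of $X$*.

Two observations follow directly from this definition.

* If $Y$ is an upset of $X$, the visible terms of $Y$ are visible in $X$.
* If $Y$ is convex in $X$ and contains a tail of $I$, the terms of $\varphi(I)$ that are visible in $X$ are visible in $Y$.

**Theorem 4.1.** *Let $X$ be a wpo.*

1. *Every nonprincipal ideal $J$ has an element $z$ with the following property: if $K$ is an ideal, $z\in K\subsetneq J$, and $K$ is unbounded in $J$, then $\varphi(K)<\ell(\varphi(J))$.*
2. *There are finitely many visible terms. Every hidden term is hidden by an ideal whose last term is visible.*
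3. *The rank $\rho(X)$ is the natural sum of the visible terms.*

*Proof.* We prove the three statements together, by induction on $\mathbf o(X)$. The induction hypothesis applies to every proper downset of a subset of $X$.

*Proof of (1).* Call an ideal $K\subsetneq J$ *loose* if it is unbounded in $J$. Let $\tau$ be the least power of $\omega$ such that, for some tail $C$ of $J$, all loose ideals meeting $C$ have weight less than $\tau$. We may take $C$ tight.

Suppose that $\tau>\ell(\varphi(J))$. Write $\varphi(J)=\beta+\delta$, where $\beta$ is a multiple of $\tau$ and $0<\delta<\tau$. Let $\sigma$ be the first term of $\delta$, and choose $n$ with $\delta<\sigma\cdot n$.

By minimality of $\tau$, every tail meets a loose ideal of weight at least $\sigma$. We can therefore find $n$ distinct such ideals $K_1,\dots,K_n$ meeting $C$. Choose a tail $C'\subseteq C$ that avoids them, and a proper downset $E'$ of $C'$ of rank $\beta$. Then $E=(C\setminus C')\cup E'$ is a proper downset of $C$, and the induction hypothesis applies to $E$ and $E'$.

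The visible terms of $E'$ add up to $\beta$, so each is at least $\tau$. They are visible in $E$. The $K_i$ are unbounded in $E$, and the first term of each $\varphi(K_i)$ lies in $[\sigma,\tau)$. If these $n$ terms are all visible in $E$, then $\rho(E)\ge\beta+\sigma\cdot n$.

Otherwise one of them is hidden by an ideal $K$ of $E$ whose last term is visible. Since $K$ contains some $K_i$, it is loose. Its last term thus lies strictly between $\sigma$ and $\tau$, and again $\rho(E)\ge\beta+\sigma\cdot n$. In both cases $\rho(E)>\varphi(J)$, which contradicts the tightness of $C$.

*Proof of (2).* For each nonprincipal ideal $I$, choose $z_I$ as in (1) and such that $C_I=I_{\ge z_I}$ is tight. For principal $I$, let $z_I$ be its maximum. Lemma 2.6 gives a finite set $\mathcal K_0$. Let $\mathcal K$ be the set of its unbounded members.

Every unbounded ideal $K\notin\mathcal K$ lies in some $J\in\mathcal K$ with $\varphi(K)<\ell(\varphi(J))$. So only members of $\mathcal K$ have visible terms, and every hidden term is hidden by a member of $\mathcal K$. Among the members of $\mathcal K$ that hide a given term, choose one whose last term is largest. This last term is visible.

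This proves (2). It also shows that the visible terms add up to $T(\mathcal K)$, where $\mathcal K$ is ordered by inclusion and weighted by $\varphi$.

*Upper bound in (3).* The tails $I_{\ge z_I}$ with $I\in\mathcal K_0$ cover $X$. Let $F$ contain an upper bound for each bounded member of $\mathcal K_0$. Then $X\setminus{\downarrow}F\subseteq\bigcup_{I\in\mathcal K}C_I$, so $\rho(X)\le T(\mathcal K)$ by Lemma 3.5.

*Lower bound in (3).* We may assume that $\mathcal K\neq\emptyset$. Among the nonprincipal maximal ideals of $X$, choose $J$ such that $\theta=\ell(\varphi(J))$ is least. Every unbounded ideal lies in such a maximal ideal, so every visible term is at least $\theta$. All terms of $\varphi(J)$ are visible. Hence $T(\mathcal K)=\varphi(J)\oplus\nu$, where $\nu$ is a multiple of $\theta$.

Take $F$ from Lemma 3.2(2). Let $C$ be a tight tail of $J$ that avoids ${\downarrow}F$, the other maximal ideals and the other members of $\mathcal K$. Then $C$ is an upset of $X$.

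Given $\gamma<\varphi(J)$, choose a proper downset $E'$ of $C$ of rank $\gamma$, and put $E=(X\setminus C)\cup E'$. The visible terms of $E'$ and the terms that make up $\nu$ are visible in $E$, and they belong to different ideals. By the induction hypothesis, $\rho(X)>\rho(E)\ge\gamma\oplus\nu$. As $\nu$ is a multiple of $\theta$, the ordinals $(\gamma\oplus\nu)+1$ have supremum $\varphi(J)\oplus\nu$. ∎

We can now state the formula.

**Theorem 4.2.** *For every wpo $A$,*

$$\mathbf o(\mathsf P(A))=\bigoplus_D\omega^{\rho(D)},$$

*where $D$ ranges over the finitely many downsets of $A$ that lie in no downset of larger rank. Here $\rho(D)$ is the natural sum of the visible terms of $D$, and the weight of a nonprincipal ideal is*

$$\varphi(I)=\min_{x\in I}\ \sup\{\rho(E)+1: E\text{ is a proper downset of }I_{\ge x}\}.\tag{3}$$

*Proof.* The first equation is Lemma 2.7(3) for $\mathsf P(A)$, and the value of $\rho(D)$ is given by Theorem 4.1. For every $x$, the supremum in (3) is at least $\rho(I_{\ge x})\ge\varphi(I)$, by Lemma 3.2(3). For a tight tail it is at most $\varphi(I)$. ∎

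The right-hand side of (3) involves only the weights of ideals strictly contained in $I$. So the theorem determines $\mathbf o(\mathsf P(A))$ by a recursion on the ideals of $A$ itself.

**Example 4.3.** The chain $\omega^a$ has weight $a$. In $\omega\times\omega$, the ideals $n\times\omega$ and $\omega\times n$ with $n\geq1$ have weight $1$. The whole set has weight $\omega$ and hides them, so its rank is $\omega$.

Now let $D$ be $(\omega+1)\times(\omega+1)$ without its maximum. It has three unbounded ideals: $\omega\times\omega$, of weight $\omega$, and two larger ones of weight $1$. No term is hidden, so $\rho(D)=\omega+2$.

We record two consequences for later use.

**Corollary 4.4.** *Suppose that $\rho(X)>0$. There are a nonprincipal maximal ideal $J$ and an ordinal $\nu$ such that $\rho(X)=\varphi(J)\oplus\nu$ and $\ell(\rho(X))=\ell(\varphi(J))$. Every sufficiently small tail $C$ of $J$ is an upset of $X$ and has the following properties.*

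1. *For each $\gamma<\rho(X)$, some downset $E$ with $X\setminus C\subseteq E\subsetneq X$ has rank at least $\gamma$.*
2. *For each $z\in X$, we have $\mathbf p(X\setminus(C\cup{\downarrow}z))\ge\nu$.*
3. *If $\rho(X)$ is a successor, every proper downset of $C$ has an upper bound in $C$.*

*Proof.* Take $J$, $\nu$ and $C$ from the proof of the lower bound, which establishes (1). For (2), the convex set $X\setminus(C\cup{\downarrow}z)$ contains a tail of every member of $\mathcal K$ other than $J$. So the terms that make up $\nu$ are visible in it.

In (3) we have $\ell(\varphi(J))=1$. Nonprincipal ideals have positive weight, so by Theorem 4.1(1) every proper ideal of $C$ is bounded in $C$. A proper downset is a finite union of such ideals, and $C$ is directed. ∎

**Lemma 4.5.** *Let $\mu\in\{\mathbf o,\mathbf w,\mathbf p\}$ and $\beta>0$. Suppose that $X$ has infinitely many unbounded ideals all of whose tails $C$ satisfy $\mu(C)\ge\beta$. Then $\mu(X)\ge\beta\cdot\omega$.*

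*Proof.* For $\mu=\mathbf p$, the first term of the weight of one of these ideals is hidden. By Theorem 4.1(2), some visible term is then at least $\beta\cdot\omega$.

For the other two invariants, list $n$ of the ideals so that none is contained in a later one. Let $A_i$ be the $i$-th ideal minus the later ones. Then $A_n+\dots+A_1$ reflects into $X$, so $\mathbf o(X)\ge\beta\cdot n$ when $\mu=\mathbf o$. If $Y\subseteq A_1\cup\dots\cup A_{i-1}$ is finite, then $A_i\setminus{\downarrow}Y$ contains a tail and is incomparable to $Y$. So Lemma 2.1 gives $\mathbf w(X)\ge\beta\cdot n$ when $\mu=\mathbf w$. ∎

## 5 Bounding the powerset by height and width

**Theorem 5.1.** *Let $A$ be an infinite wpo and $\eta=\deg\mathbf h(A)$. Write $\mathbf w(A)=\omega\cdot\gamma+n$ with $n$ finite, and let $k$ be the number of terms of $\mathbf w(A)$. Then*

$$\mathbf p(A)\le\eta\otimes\mathbf w(A)\qquad\text{and}\qquad\mathbf p(A)\le\eta\cdot\omega\cdot\gamma+(\eta\otimes k).$$

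*Consequently $\mathbf o(\mathsf P(A))<\mathbf h(A)^{\mathbf w(A)+\omega}$.*

*Proof.* An infinite wpo has infinite height, so $\tau=\eta\cdot\omega$ is a power of $\omega$ greater than $\eta$. For $e\le\eta$ and an ordinal $v=\omega\cdot\gamma'+n'$ with $k'$ terms, define either $G(v,e)=e\otimes v$ or $G(v,e)=\tau\cdot\gamma'+(e\otimes k')$. With either choice:

* $G$ is nondecreasing in both arguments;
* $G$ is strictly increasing in $e$ when $v>0$;
* $G(v\oplus v',e)=G(v,e)\oplus G(v',e)$.

We show by induction on $\alpha$ that, for all $X\subseteq A$,

$$\alpha\le\mathbf p(X)\quad\Longrightarrow\quad\alpha\le G(\mathbf w(X),\deg\mathbf h(X)).$$

The zero and limit cases are immediate. Suppose that $\alpha+1\le\mathbf p(X)$. After replacing $X$ by a downset, we may assume that $\rho(X)=\alpha+1$. Put $e=\deg\mathbf h(X)$.

Take $J$, $\nu$ and $C$ from Corollary 4.4, with $C$ tight and of least height among the tails of $J$. Then $\varphi(J)=\beta+1$ and $\alpha=\beta\oplus\nu$ for some $\beta$. The tail $C$ has a proper downset of rank $\beta$, and this downset has an upper bound $z\in C$. Put

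$$Z=C_{\le z},\qquad Y=X\setminus(C\cup{\downarrow}z).$$

Then $Z\ne\emptyset$, $\mathbf p(Z)\ge\beta$ and $\mathbf p(Y)\ge\nu$. As $C$ is an upset, every element of $Z$ is incomparable to every element of $Y$. Hence $\mathbf w(Z)\oplus\mathbf w(Y)\le\mathbf w(X)$.

Some tail of $J$ lies strictly above $Z$, and it has height $\mathbf h(C)$. So $\mathbf h(Z)+\mathbf h(C)\le\mathbf h(C)$, which forces $\deg\mathbf h(Z)<e$. The induction hypothesis now gives

$$\alpha=\beta\oplus\nu\le G(\mathbf w(Z),\deg\mathbf h(Z))\oplus G(\mathbf w(Y),e)<G(\mathbf w(Z),e)\oplus G(\mathbf w(Y),e)\le G(\mathbf w(X),e).$$

This proves both bounds. Finally $\mathbf h(A)^\omega=\omega^\tau$, so

$$\mathbf o(\mathsf P(A))<\omega^{\mathbf p(A)+1}\le\omega^{\tau\cdot(\gamma+1)}=\mathbf h(A)^{\mathbf w(A)+\omega}.\qquad∎$$

Together with Theorem 2.4, this shows that every wpo of infinite width satisfies

$$2^{\mathbf w(A)}\le\mathbf w(\mathsf P(A))\le\mathbf o(\mathsf P(A))<\mathbf h(A)^{\mathbf w(A)+\omega}.$$

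If moreover $\mathbf h(A)<\omega^2$ and $\mathbf w(A)$ is a multiple of $\omega^\omega$, the first bound of Theorem 5.1 shows that both invariants of $\mathsf P(A)$ have first term exactly $\omega^{\mathbf w(A)}$.

**Remark 5.2.** The summand $\omega$ cannot be replaced by an integer $m$. Let $B$ be the lexicographic sum of $\omega$ copies of $\omega\times\omega$, and let $A$ be the disjoint sum of $k>2m$ copies of $B$. Then $\mathbf h(A)=\omega^2$ and $\mathbf w(A)=\omega\cdot k$, while

$$\mathbf o(\mathsf P(A))=\omega^{\omega\cdot k+k}>\omega^{\omega\cdot k+2m}=\mathbf h(A)^{\mathbf w(A)+m}.$$

## 6 Cells

### 6.1 Products of indecomposable ordinals

A *shape* is a finite multiset $a=\{a_1,\dots,a_k\}$ of nonzero ordinals. We put $|a|=a_1\oplus\dots\oplus a_k$ and

$$\Pi(a)=\omega^{a_1}\times\dots\times\omega^{a_k},\qquad\Delta(a)=\{x\in\Pi(a):x_i\ge x_j\text{ whenever }i<j\text{ and }a_i=a_j\}.$$

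The set $\Delta(a)$ is cofinal in $\Pi(a)$, and each of its tails contains a copy of it. We write $a\to a'$ if $a'$ is obtained by lowering one entry of $a$, the entry being deleted if it becomes $0$.

**Lemma 6.1.** *Let $a$ have at least two entries, and let $\mu\in\{\mathbf o,\mathbf w,\mathbf p\}$. Then*

$$\mu(\Delta(a))=\mu(\Pi(a))=\sup_{a\to a'}\big(\mu(\Pi(a'))\cdot\omega\big),$$

*and $\mu$ is strictly smaller on every proper downset of $\Pi(a)$.*

*Proof.* We argue by induction on $|a|$, noting that $\Delta=\Pi$ for shapes with one entry. The supremum $\theta$ is a power of $\omega$.

A proper downset of $\Pi(a)$ is covered by finitely many copies of wpos $\Pi(a')$ with $a\to a'$. Its value is therefore less than $\theta$. This gives $\mu(\Pi(a))\le\theta$, by the residual equations for $\mathbf o$ and $\mathbf w$, and by Lemma 3.2(1) for $\mathbf p$.

Conversely, let $a'$ be obtained by lowering $a_i$ to $c$, where $i$ is the last index carrying the value $a_i$. For $0<m<\omega$, the sets $\{x\in\Delta(a):x_i<\omega^c\cdot m\}$ are distinct ideals. They are unbounded because $a$ has another entry, and all their tails contain copies of $\Delta(a')$. Lemma 4.5 gives $\mu(\Delta(a))\ge\mu(\Delta(a'))\cdot\omega$. ∎

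**Proposition 6.2.** *Let $a$ have at least two entries. Then $\mathbf p(\Pi(a))=\mathbf w(\Pi(a))$, with one exception: if exactly one entry is infinite, and it has the form $\varepsilon+m$ with $\omega^\varepsilon=\varepsilon$ and $m$ finite, then $\mathbf p(\Pi(a))=\omega^{|a|}$.*

*Proof.* Put $f(a)=\deg\mathbf p(\Pi(a))$ and $d(a)=\deg\mathbf w(\Pi(a))$. On shapes with at least two entries, both functions satisfy $g(a)=\sup_{a\to a'}(g(a')+1)$. Their initial values are $f(\{b\})=\deg b$ and $d(\{b\})=0$. Hence $d(a)\le f(a)\le|a|$, and $f(a)=d(a)$ if all entries are finite. If two entries are infinite, then $d(a)=|a|$ by Theorem 2.2.

Suppose now that the only infinite entry is $\lambda+m$, with $\lambda$ a limit and $m$ finite. If $\omega^\lambda=\lambda$, then $f(\{\lambda\})=\lambda$. We can go from $a$ to $\{\lambda\}$ by lowering entries one unit at a time, the infinite entry first. This gives $f(a)\ge|a|$.

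Otherwise $\deg\lambda<\lambda$, and we show $f(a)\le|a|-1$ by induction. Let $a\to a'$. If the infinite entry falls below $\lambda$, or if $a'=\{\lambda+m\}$, then $f(a')<\lambda\le|a|-1$. In the remaining case, the induction hypothesis gives $f(a')+1\le|a'|\le|a|-1$. ∎

### 6.2 Cells and their products

**Definition 6.3.** Let $C$ be a nonempty directed wpo.

* It *has shape $a$* if it reflects into $\Pi(a)$ and $\Delta(a)$ reflects into each of its tails.
* It is *full of degree $r$* if $r$ is infinite and $\mathbf w(C)=\mathbf o(C)=\omega^r$.

We call $C$ a *cell* if it is of one of these two kinds and if, unless it is a chain, each of its elements lies in a proper unbounded ideal. A cell that is not a chain is *wide*. Every cell comes with a *label*, which is its shape or its degree.

The empty shape gives a singleton, and the shape $\{b\}$ gives the chain $\omega^b$. All other cells are wide.

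**Lemma 6.4.** *The label of a cell $C$ determines $\mathbf o(C)$, $\mathbf w(C)$ and $\mathbf p(C)$. Every nonempty upset of $C$ is a cell with the same label. If $C$ is wide, the three values are infinite powers of $\omega$, and they are strictly smaller on proper downsets.*

*Proof.* For cells with a shape, use Theorem 2.2, Lemma 6.1 and Proposition 6.2. Note that a reflection $f$ maps $C_{\not\ge x}$ into $\Pi(a)_{\not\ge f(x)}$, so proper downsets go into proper downsets.

Let $C$ be full of degree $r$. Since $2^{\omega^r}=\omega^{\omega^r}$, Theorem 2.4 gives $\mathbf p(C)=\omega^r$. A proper downset $E$ satisfies $\mathbf w(E),\mathbf p(E)\le\mathbf o(E)<\omega^r$. By subadditivity, nonempty upsets are full of degree $r$.

In both cases, the condition on unbounded ideals passes to upsets by intersection. ∎

**Lemma 6.5.** *A product of two cells is a cell. Shapes combine by multiset union. If $C$ is full of degree $r$ and $\mathbf o(C')=\omega^{r'}$, then $C\times C'$ is full of degree $r\oplus r'$.*

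*Proof.* For shapes, observe that $\Delta(a\cup b)$ embeds in $\Delta(a)\times\Delta(b)$.

Suppose that $C$ is full. If $r'$ is finite, apply Lemma 2.3. If $r'$ is infinite, apply Theorem 2.2 to $\omega^r\times\omega^{r'}$, which is an augmentation of $C\times C'$.

When both factors are infinite, the sets ${\downarrow}x\times C'$ are the required proper unbounded ideals. ∎

## 7 Width of the powerset

### 7.1 Slicings

Vialard [Via22] cuts a product of ordinals into slices along Cantor normal forms. We isolate properties of this decomposition that survive the powerset.

For subsets $s,t$ of a wpo, write $s\sqsubseteq t$ if $s\subseteq{\downarrow}t$. Write $s\ll t$ if $x\le y$ for all $x\in s$ and $y\in t$. In particular, $s\ll s$ when $s$ is a singleton.

**Definition 7.1.** A *slicing* of $A$ is a partition into finitely many cells, called *slices*, such that:

* **(S1)** The relation $\sqsubseteq$ is antisymmetric on slices. If some element of $s$ is below some element of $t$, then $s\sqsubseteq t$.
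* **(S2)** If $s$ has an upper bound in $t$, then $s\ll t$.
* **(S3)** Suppose that $s\sqsubseteq t$ and $s\not\ll t$, so that both are infinite. If both are chains, they have the same order type, and the $\xi$-th element of $s$ is below the $\zeta$-th element of $t$ exactly when $\xi\le\zeta$. If only one is a chain, it has strictly smaller maximal order type than the other.

The *skeleton* is the finite set of slices with the relations $\sqsubseteq$ and $\ll$ and the labels.

A set of slices is *admissible* if any two distinct members $s\sqsubseteq t$ satisfy $s\not\ll t$ and $\mathbf w(s)\ge\mathbf w(t)$.

**Theorem 7.2.** *Let $A$ have a slicing. Then $\mathbf o(A)=\bigoplus_s\mathbf o(s)$, where $s$ ranges over the slices such that no $t\sqsupseteq s$ has $\mathbf o(t)>\mathbf o(s)$. Moreover*

$$\mathbf w(A)=\max_{\mathcal A\text{ admissible}}\ \bigoplus_{s\in\mathcal A}\mathbf w(s).$$

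*Proof.* We begin with an *absorption* property, for $\mu\in\{\mathbf o,\mathbf w\}$. Let $Y$ be the union of a slice $t$ and of one or more slices $s\sqsubseteq t$ with $\mu(s)<\mu(t)$. Then $\mu(Y)=\mu(t)$. Indeed, each $Y_{\not\ge x}$ meets $t$ in a proper downset. So $\mu(Y_{\not\ge x})<\mu(t)$ by subadditivity, and the residual equations apply.

For $\mathbf o$, absorption and subadditivity give the upper bound. For the lower bound, list the slices occurring in the sum by nonincreasing maximal order type, putting $\sqsubseteq$-smaller slices first in case of a tie. By (S1), their lexicographic sum reflects into $A$.

For $\mathbf w$, list an admissible set by nondecreasing width, putting $\sqsubseteq$-larger slices first in case of a tie. If $s$ precedes $t$, then $s\not\sqsubseteq t$ and $t\not\ll s$. By (S1) and (S2), every finite set of elements of earlier slices is incomparable to some tail of $t$. Lemma 2.1 gives the lower bound.

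Conversely, an antichain cannot meet two distinct slices $s\ll t$. The rank of a finite union of trees is the maximum of their ranks. Hence $\mathbf w(A)=\mathbf w(\bigcup\mathcal B)$ for some set $\mathcal B$ of slices containing no such pair. Delete from $\mathcal B$ every slice lying $\sqsubseteq$-below a member of larger width. What remains is admissible, and absorption and subadditivity give the upper bound. ∎

**Proposition 7.3.** *Ordinals and finite posets have slicings. If $A$ and $B$ have slicings, so do $A\sqcup B$, $A+B$, $A\times B$, $A^*$ and $\mathsf M(A)$. Their skeletons are determined by those of $A$ and $B$.*

*Proof.* Cut an ordinal along its terms, and a finite poset into singletons. For the two sums, keep the slices of $A$ and $B$.

For $A\times B$, take the products of slices, which are cells by Lemma 6.5. Both relations are computed componentwise, and (S1) and (S2) follow. For (S3), suppose that $s\times s'\sqsubseteq t\times t'$ and, say, $s\not\ll t$. Such a product is a chain exactly when its first factor is a chain and its second factor is a singleton. So (S3) follows from (S3) for $s$ and $t$.

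The wpos $A^*$ and $\mathsf M(A)$ are single cells. This is clear if $A$ has at most one element. Otherwise, adding arbitrarily many copies of a fixed minimal element to a word or a multiset generates a proper unbounded ideal. Theorem 2.5 then covers every case except $\mathsf M(A)$ with $A$ of finite size $k$.

In that case $\mathsf M(A)$ has shape $a=\{1,\dots,1\}$, with $k$ entries. It is an augmentation of $\Pi(a)$. Linearising $A$ augments it further to $\mathsf M(k)\cong\Delta(a)$, and translation carries this reflection into every tail. ∎

### 7.2 Powersets that are cells

The next lemma is a variant of the idea behind Lemma 2.3.

**Lemma 7.4.** *If $L$ is an unbounded ideal of $Y$, then $\mathbf w(\mathsf P(Y))\ge\mathbf o(\mathsf P(Y\setminus L))$.*

*Proof.* Given a bad sequence $E_1,\dots,E_n$ in $\mathsf P(Y\setminus L)$, define in turn $H_j={\downarrow}E_j\cup{\downarrow}y_j$, where $y_j\in L$ is chosen outside $H_1\cup\dots\cup H_{j-1}$. For $i<j$, the element $y_j$ shows that $H_j\not\subseteq H_i$. The equalities $H_i\setminus L=E_i$ and $H_j\setminus L=E_j$ show that $H_i\not\subseteq H_j$. We have thus mapped bad sequences to antichains, preserving prefixes. ∎

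**Proposition 7.5.** *Let $B$ have a slicing $U$ in which $\ll$ never holds, so that all slices are infinite. Define $T(U)$ from the order $\sqsubseteq$ and the ordinals $\varphi_s=\mathbf p(s)$. Then $\mathsf P(B)$ is a cell of maximal order type $\omega^{T(U)}$.*

*If all slices are chains $\omega^{a_1},\dots,\omega^{a_k}$, this cell has shape $a=\{a_1,\dots,a_k\}$. Otherwise it is full.*

*Proof.* *The maximal order type.* Each ${\downarrow}s$ is an unbounded ideal of weight $\mathbf p(s)$. Any other unbounded ideal $J$ is generated by a proper ideal of some slice $t$. This slice is wide, so $\varphi(J)<\mathbf p(t)=\ell(\mathbf p(t))$. Thus $J$ has no visible term, and it hides nothing that ${\downarrow}t$ does not hide.

Theorem 4.1 gives $\rho(B)=T(U)$. Proper downsets have smaller rank by Lemma 3.5. Hence $\mathbf o(\mathsf P(B))=\omega^{T(U)}$ by Theorem 4.2.

*The condition on unbounded ideals.* Let $E\in\mathsf P(B)$. If there are at least two slices, choose a maximal slice $t$. Then $\mathsf P((B\setminus t)\cup E)$ is a proper unbounded ideal containing $E$. If $B$ is a single wide slice, use $\mathsf P(L)$ for a proper unbounded ideal $L\supseteq E$. In the remaining cases $\mathsf P(B)$ is a chain.

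*All slices are chains.* Number them so that $s_i\sqsubseteq s_j$ implies $i\le j$. Mapping $E$ to the order types of the sets $E\cap s_i$ embeds $\mathsf P(B)$ in $\Pi(a)$.

For $x\in\Delta(a)$, let $E_x$ be generated by the $x_i$-th element of $s_i$, for all $i$. By (S3), this element is the last one of $E_x\cap s_i$. So $x\mapsto E_x$ is an embedding with cofinal image, and every tail of $\mathsf P(B)$ contains a copy of $\Delta(a)$.

*Some slice is wide.* Let $t$ be minimal among the wide slices. Put $K={\downarrow}t$ and $\theta=\mathbf p(t)$. Then $\rho(B)=\mathbf p(B)\ge\theta$ is infinite. Every other slice $s\sqsubseteq t$ is a chain, and (S3) gives

$$\mathbf p(s)=\deg\mathbf o(s)<\deg\mathbf o(t)\le\theta.$$

So every proper downset of $K$ has exponent less than $\theta$.

We prove, by induction on the downsets $D$ with $K\subseteq D\subseteq B$, that every tail of $\mathsf P(D)$ has width at least $\omega^{\rho(D)}$. For $D=B$ this says that $\mathsf P(B)$ is full.

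Consider the tail at ${\downarrow}F$. Since $K$ is unbounded in $D$, we have $\rho(D)>0$. Let $J$ be the ideal that Corollary 4.4 provides for $D$.

* Suppose that $J\neq K$, and let $\gamma<\rho(D)$. Applying Corollary 4.4(1) to smaller and smaller tails of $J$, we find infinitely many downsets $E$ of rank at least $\gamma$ with $K\cup F\subseteq E\subsetneq D$. Each $\mathsf P(E)$ is unbounded in $\mathsf P(D)$, because $K$ is unbounded in $D$. By the induction hypothesis and Lemma 4.5, our tail has width at least $\omega^{\gamma+1}$. This holds for all $\gamma<\rho(D)$, as required.

* Suppose that $J=K$. Then $\rho(D)$ is a multiple of $\theta$. Choose $x\in t$ outside the other maximal ideals of $D$. Let $L\subsetneq K$ be generated by a proper unbounded ideal of $t$ that contains $x$. An upper bound of $L$ in $D$ would lie in $K$, so $L$ is unbounded in $D$. Put $Y=D\setminus{\downarrow}F$. We have $\mathbf p(Y\setminus L)\oplus\mathbf p(L)\ge\rho(D)$ and $\mathbf p(L)<\theta$. By (1), $\mathbf p(Y\setminus L)\ge\rho(D)$. Lemma 7.4 gives $\mathbf w(\mathsf P(Y))\ge\omega^{\rho(D)}$. ∎

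### 7.3 Slicing the powerset

Let $A$ have a slicing. For a $\sqsubseteq$-downset $S$ of slices, define

$$\partial S=\{s\in S:\text{there is no }t\in S\text{ with }s\ll t\},$$

$$P_S=\Big\{E\in\mathsf P(A):E\subseteq\bigcup S\text{ and }E\text{ meets every maximal slice of }S\Big\}.$$

**Theorem 7.6.** *The sets $P_S$ form a slicing of $\mathsf P(A)$. The label of $P_S$ is the one given by Proposition 7.5 for $U=\partial S$. Moreover*

$$P_S\sqsubseteq P_{S'}\iff S\subseteq S',\qquad P_S\ll P_{S'}\iff S\subseteq S'\setminus\partial S'.$$

*Proof.* The sets $P_S$ partition $\mathsf P(A)$: an element $E$ belongs to $P_S$ for the downset $S$ generated by the slices it meets.

The set $\partial S$ is an upset of $S$. Put $B=\bigcup\partial S$. By (S2), every $s\in S\setminus\partial S$ satisfies $s\ll t$ for some maximal slice $t$ of $S$. So $s$ is contained in every member of $P_S$. The maximal slices of $S$ outside $\partial S$ are singletons.

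It follows that $E\mapsto E\cap B$ is an isomorphism from $P_S$ onto the set of members of $\mathsf P(B)$ that meet every maximal slice of $\partial S$. This is a nonempty upset of $\mathsf P(B)$. So $P_S$ is a cell with the stated label.

The first equivalence and (S1) are immediate. Suppose that $P_S$ has an upper bound in $P_{S'}$. Each $s\in S$ is directed, so it lies below one generator of this upper bound. Hence $S\subseteq S'\setminus\partial S'$ by (S2). This in turn implies $P_S\ll P_{S'}$, which proves (S2) and the second equivalence.

For (S3), suppose that $S\subseteq S'$ and that some slice $s$ belongs to $S\cap\partial S'$. Then $s\in\partial S$ as well. If both cells are chains, then $\partial S=\partial S'=\{s\}$. Both are identified with $s$ through $E\mapsto\max(E\cap s)$, and inclusion between their members is the order of $s$.

If only one of the cells is a chain, it is isomorphic to $s$. The other comes from a set $U\in\{\partial S,\partial S'\}$ that contains $s$ and another slice. Some $u\in U$ satisfies $\mathbf p(u)\ge\mathbf p(s)$ and is not the greatest element of $U$: take $u=s$ if possible, and otherwise any other slice, by (S3) for $A$. Then $u$ lies in a proper downset of $\bigcup U$. Lemma 3.5 gives $T(U)>\mathbf p(s)$, so $\omega^{T(U)}>\mathbf o(s)$. ∎

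## 8 Applications

### 8.1 Measuring wpos built from ordinals

**Theorem 8.1.** *Let $A$ be built from ordinals and finite posets by finitely many applications of $\sqcup$, $+$, $\times$, $(\cdot)^*$, $\mathsf M$ and $\mathsf P$. Then $\mathbf w(A)$ and $\mathbf o(A)$ can be computed from the expression of $A$ by finitely many operations on Cantor normal forms.*

*Proof.* Compute a skeleton with Proposition 7.3 and Theorem 7.6. Then apply Theorem 7.2. ∎

**Remark 8.2.** If words and multisets are not used, we may also allow the full powerset, that is, the set of all downsets. It is isomorphic to $\mathsf P(\mathrm{Idl}(A))$, where $\mathrm{Idl}(A)$ is the poset of ideals of $A$. On this class, $\mathrm{Idl}$ commutes with $\sqcup$, $+$, $\times$ and $\mathsf P$, fixes finite posets, and sends an infinite ordinal $\alpha$ to $\alpha+1$.

### 8.2 Powerset of a product of infinite ordinals

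Let $X=\alpha_1\times\dots\times\alpha_n$, where $n\ge2$ and each $\alpha_i$ is infinite, with terms $\omega^{\alpha_{i,0}}\ge\dots\ge\omega^{\alpha_{i,l_i-1}}$. As in [Via22], the slices $X_s\cong\prod_i\omega^{\alpha_{i,s(i)}}$ are indexed by the grid $l_1\times\dots\times l_n$. An index is *grounded* if one of its coordinates is $0$. Let $\mathrm{Gr}$ be the downset of grounded indices.

Let $s^+$ be obtained from $s$ by adding $1$ to each coordinate $i$ with $\alpha_{i,s(i)}>0$. It may fall outside the grid, and it is never grounded. We have $X_s\ll X_t$ exactly when $s^+\le t$. For a downset $S$ of the grid, this gives $\partial S=\{s\in S:s^+\notin S\}$. Put

$$\rho_S=\bigoplus_{s\in\partial S}\mathbf p(X_s),$$

where $\mathbf p(X_s)$ is given by Proposition 6.2, or equals $a$ if $X_s\cong\omega^a$. Define $\delta_S$ as follows.

* If $\partial S$ is empty or consists of one chain, then $\delta_S=0$.
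* If $\partial S$ consists of two or more chains $\omega^a$, at most one of which has $a$ infinite, then $\delta_S=\rho_S-1$.
* Otherwise $\delta_S=\rho_S$.

**Theorem 8.3.** *With $S$ ranging over the downsets of the grid,*

$$\mathbf o(\mathsf P(X))=\bigoplus_{S\supseteq\mathrm{Gr}}\omega^{\rho_S},\qquad\mathbf w(\mathsf P(X))=\bigoplus_{\substack{S\supseteq\mathrm{Gr}\\ \partial S\cap\mathrm{Gr}\ne\emptyset}}\omega^{\delta_S}.$$

*The two values coincide if some $\alpha_i$ is a limit ordinal.*

*Proof.* If $s\le t$, then $X_t$ embeds in $X_s$. If moreover $s,t\in\partial S$ and $X_s$ is a chain, then $X_t\cong X_s$. So no term is hidden within $\partial S$, and $\mathbf o(P_S)=\omega^{\rho_S}$. By Proposition 7.5 and Lemma 6.5, the cell $P_S$ has the same label as $Q_S=\prod_{s\in\partial S}\mathsf P(X_s)$, and its width is $\omega^{\delta_S}$.

Consider what happens when we add to $S$ a minimal index $t\notin S$. The index $t$ enters $\partial S$ if $X_t$ is infinite, and the indices $s\ne t$ with $s^+=t$ leave it.

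* If $t$ is grounded, then $X_t$ is infinite and no index leaves. So $\rho_S$ increases strictly.
* If $t$ is not grounded, neither $\rho_S$ nor $\delta_S$ increases. This is clear if $X_t$ is a singleton. Otherwise, subtract $1$ from each coordinate of $t$ with $\alpha_{i,t(i)}>0$. This gives an index $s$ that leaves, and $X_t$ embeds in $X_s$.

The formula for $\mathbf o$ now follows from Theorem 7.2.

Let $\mathcal A_0$ be the family of downsets in the formula for $\mathbf w$. The cells $P_S$ with $S\in\mathcal A_0$ form an admissible set, by the second item above and Theorem 7.6. This gives the lower bound.

For the upper bound, we first check that $\rho_S<\rho_{\mathrm{Gr}}$ for all $S\notin\mathcal A_0$. If $S\not\supseteq\mathrm{Gr}$, then $\rho_S<\rho_{S\cup\mathrm{Gr}}\le\rho_{\mathrm{Gr}}$. Otherwise $S$ contains $s^+$ for every grounded $s$, which forces $\alpha_1$ to be a successor. Let $j\ge1$ be least with $\alpha_{1,j}=0$. On the way from $\mathrm{Gr}$ to $S$, we add the index $t=(j,1,\dots,1)$. At that step both $(j-1,0,\dots,0)$ and $(j,0,\dots,0)$ leave. Both of their slices are infinite and contain a copy of $X_t$, so the decrease is strict.

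Now $\mathrm{Gr}\in\mathcal A_0$, and $\delta_{\mathrm{Gr}}=\rho_{\mathrm{Gr}}$ because $X_{(0,\dots,0)}$ is wide. So $P_{\mathrm{Gr}}$ has the largest width among the cells $P_S$, and all cells of this width are indexed in $\mathcal A_0$. An optimal admissible set must therefore contain $P_{\mathrm{Gr}}$. Its members $P_S$ then satisfy $P_{\mathrm{Gr}}\not\ll P_S$, which means that $S\cup\mathrm{Gr}\in\mathcal A_0$.

Fix $S'\in\mathcal A_0$, and let $Y$ be the union of the cells $P_S$ with $S\cup\mathrm{Gr}=S'$. By subadditivity, it remains to show that $\mathbf w(Y)\le\omega^{\delta_{S'}}$. For such an $S\neq S'$, the set $\partial S'$ is the disjoint union of $\partial S$ and $S'\setminus S$. So $Q_S$ is isomorphic to a proper downset of $Q_{S'}$.

If $P_{S'}$ is wide, this gives $\delta_S<\delta_{S'}$, and absorption applies. If $P_{S'}$ is a chain, there is at most one such $S$. Then $P_S$ is a singleton below all of $P_{S'}$, so $Y$ is a chain.

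Finally, suppose that $\alpha_i$ is a limit. The index with $i$-th coordinate $l_i-1$ and all other coordinates $0$ is grounded, has a wide slice, and lies in $\partial S$ for all $S\supseteq\mathrm{Gr}$. So the two sums are equal. ∎

**Example 8.4.** For $X=(\omega\cdot a)\times(\omega\cdot b)\times(\omega\cdot c)$ with $a,b,c$ positive integers,

$$\mathbf w(\mathsf P(X))=\mathbf o(\mathsf P(X))=\omega^{\omega^2\cdot(abc-(a-1)(b-1)(c-1))}\cdot N,$$

where $N$ is the number of plane partitions in a box with sides $a-1$, $b-1$, $c-1$. For $a=b=c=3$ this is $\omega^{\omega^2\cdot19}\cdot20$. The bounds of Theorem 2.4 only place it between $\omega^{\omega\cdot19}$ and $\omega^{\omega^2\cdot27}$.

**Example 8.5.** For $X=(\omega+1)\times(\omega+1)$, the powerset $\mathsf P(X)$ is the set of all downsets of $\mathbb N^2$, and we recover its maximal order type $\omega^{\omega+2}+1$ from [AW19]. For $X=\omega\times\alpha$ we have $\mathsf P(X)\cong\mathsf M(\alpha)$, and we recover the formula of [Wei09]. Its correction at $\varepsilon$-numbers is the exception in Proposition 6.2.

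## 9 Conclusion

Theorem 4.2 determines the maximal order type of the finitary powerset of every wpo, and Theorem 5.1 shows that it is exponential in the width, as in the finite case. Theorems 7.2 and 7.6 give a finite description of a wpo that determines its width and is preserved by the powerset. They cover all wpos built from ordinals with the operations of Theorem 8.1.

For a wpo without a slicing, we obtain the width of the powerset only within the bounds of Section 5. An exact formula in that generality remains open, as does the extension of the calculus to lexicographic products and to the height.
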